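\documentclass[11pt]{amsart}
\usepackage[margin=2.3cm,a4paper]{geometry}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\tP}{\widetilde{\mathfrak{P}}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\eref}{e^{\mathrm{ref}}}
\newcommand{\Sec}{\mathbf{Sec}}

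\newtheorem{Thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}

\title[Quantum Lefschetz in genus 2: a short proof]{A short proof of the quantum Lefschetz formula for genus two stable quasimaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee, Li and Oh expressed the virtual cycle of genus $2$, degree $\geq 3$ stable quasimaps to a complete intersection $X\subset\PP^n$ through an Euler class on the reduced component for $\PP^n$ and virtual cycles of lower genus. We give a short proof which uses neither $p$-fields nor cosection localisation. Once the equations of $X$ are relaxed, the moduli space has monomial local equations, and each lower genus term comes from the Porteous formula.

Some coefficients in the original statement need correcting. We prove the corrected formula in the same generality, and give counterexamples to the original coefficients.
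\end{abstract}

\maketitle

\section*{Introduction}
The quantum Lefschetz property reduces curve counting on a complete intersection $X\subset\PP^n$ to curve counting on $\PP^n$. In genus $0$ it says that the virtual cycle for $X$ is the Euler class of a vector bundle on the moduli space for $\PP^n$ \cite{KKP03}. In higher genus the bundle exists only on a blowup of one component, and the other components add correction terms. For genus $1$ stable maps these terms were found in \cite{LZ09,Zi08} using the desingularisation of \cite{VZ08}, and algebraically in \cite{CL15,LO}. The genus $1$ quasimap version is \cite{LL}. For genus $2$ quasimaps the formula is due to Lee, Li and Oh \cite{LLO}, and theirs is the only proof we know of.

\smallskip
Let $X=\{f_1=\dots=f_m=0\}\subset\PP^n$ be a smooth complete intersection of dimension $r=n-m$, with $\deg f_i=\ell_i$. Write $Q_{g,k,d}(X)\subset Q_{g,k,d}(\PP^n)$ for the spaces of stable quasimaps, $\pi$ for the universal curve and $\cL$ for the universal line bundle. The \emph{reduced component} $Q^{\red}_{2,0,d}(\PP^n)$ is the closure of the locus where $R^1\pi_*\cL=0$. Its proper transform under the blowup of Section \ref{key} is smooth, and carries the vector bundle $V=\bigoplus_i\pi_*\cL^{\ell_i}$ (Proposition \ref{redprop}). The equations of $X$ give a section of $V$. The pushforward of its localised top Chern class \cite[\S 14.1]{Fu} to $Q_{2,0,d}(X)$ is denoted by $\eref(V)\cap[Q^{\red}_{2,0,d}(\PP^n)]$, as in \cite{LLO}. Let $\LL$ be the cotangent line at a marked point and $\psi=c_1(\LL)$.

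\begin{Thm}\label{thm1}
If $X$ is a Calabi--Yau $3$-fold and $d\geq3$, then in $A_*(Q_{2,0,d}(X))$,
\[
[Q_{2,0,d}(X)]^{\vir}=\eref(V)\cap[Q^{\red}_{2,0,d}(\PP^n)]-\frac{\psi}{24}\cap[Q_{1,1,d}(X)]^{\vir}-\frac{\psi_1\psi_2}{2\cdot24^2}\cap[Q_{0,2,d}(X)]^{\vir}.
\]
\end{Thm}

The last two cycles are pushed forward by attaching a fixed elliptic curve of degree $0$ at each marked point. For general $X$ we push forward along three gluing maps to $Q_{2,0,d}(X)$:
\begin{enumerate}
\item $\iota_1$ from $\Mb_{1,1}\times Q_{1,1,d}(X)$,
\item $\iota_2$ from $\Mb_{1,1}\times Q_{0,2,d}(X)\times\Mb_{1,1}$,
\item $\iota_3$ from $\Mb_{1,2}\times Q'_{0,2,d}(X)$.
\end{enumerate}
Here $Q'_{0,2,d}(X)=\{\ev_1=\ev_2\}\subset Q_{0,2,d}(X)$, with virtual cycle $\Delta_X^![Q_{0,2,d}(X)]^{\vir}$. Let $\cH$ be the Hodge line bundle. On $\Mb_{1,1}$ we have $\LL\cong\cH$. On $\Mb_{1,2}$ both cotangent lines are isomorphic to $\cH(\delta)$, where $\delta=\Mb_{1,1}\times\Mb_{0,3}$, and we call either one $\LL$. Put
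\[
K:=\frac{c(\cH^\vee\boxtimes\ev^*T_X)}{c(\LL^\vee\boxtimes\LL^\vee)},\qquad
K':=\frac{c(\LL^\vee\boxtimes\ev_1^*T_X)}{c(\LL^\vee\boxtimes\LL_1^\vee)\,c(\LL^\vee\boxtimes\LL_2^\vee)}
\]
on the spaces (1) and (3). On (2), let $K_1,K_2$ be the classes $K$ of the two nodes. We write $[\ \cdot\ ]_t$ for the part of degree $t$.

\begin{Thm}\label{thm2}
If $d\geq3$, then in $A_*(Q_{2,0,d}(X))$,
\begin{align*}
[Q_{2,0,d}(X)]^{\vir}=\ &\eref(V)\cap[Q^{\red}_{2,0,d}(\PP^n)]\\
&+[K]_{r-1}\cap\big([\Mb_{1,1}]\times[Q_{1,1,d}(X)]^{\vir}\big)\\
&-\tfrac12[K_1]_{r-1}[K_2]_{r-1}\cap\big([\Mb_{1,1}]\times[Q_{0,2,d}(X)]^{\vir}\times[\Mb_{1,1}]\big)\\
&+\tfrac12[K']_{r-2}\cap\big([\Mb_{1,2}]\times[Q'_{0,2,d}(X)]^{\vir}\big).
\end{align*}
\end{Thm}

These are \cite[Theorems 1 and 2]{LLO}, with the same hypotheses, cycles and Chow group, but \emph{with corrected coefficients in the genus $0$ terms}. The correction cannot be avoided. As stated in the arXiv version, \cite[Theorem 2]{LLO} fails for $\PP^2$, and \cite[Theorem 1]{LLO} fails for the quintic. For Calabi--Yau $3$-folds, \cite[Theorem 2]{LLO} is correct as stated and agrees with both theorems above. Section \ref{compare} proves these claims.

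\smallskip
The proof in \cite{LLO} passes to $p$-fields \cite{CL12} and cosection localisation \cite{KL13}, and takes its local equations from Hu--Li--Niu \cite{HLN}. It then deforms and blows up the components of the normal cone, and finishes with the genus $1$ formula of \cite{LL}. We need none of these steps. We replace the equation $f(u)=0$ by the weaker condition $f(u)\in V$. The local equations of the resulting space follow from Serre duality, and the components of its normal cone are degeneracy loci of the expected codimension.

Several ingredients are borrowed. Relaxing an equation modulo a finite rank bundle is the usual Kuranishi thickening, as in \cite{FO99}. Viewing the moduli space as the zero locus of a section of a two-term complex is the setting of \cite{OT}. Blowing up to diagonalise a complex comes from \cite{HL11}, and doing so on the Picard stack from \cite{CMMP}. Twisting by a contracted elliptic subcurve is familiar from \cite{Sm11,RSW19}. Splitting the normal cone into components is the method of \cite{CL15,LO,LLO}, and was done without $p$-fields in genus $1$ in \cite{CM}. What is new here, to our knowledge, is to thicken by the bundle $V$ itself and then apply the Porteous formula.

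\subsection*{Notation}
We work over $\CC$, with rational Chow groups, and fix $d\geq3$. We abbreviate $Q_{2,0,d}$ to $Q$. Pullbacks of bundles and proper pushforwards of cycles are usually not written. Local statements on a stack refer to smooth charts, and $\PP(\cN)$ is the bundle of lines in $\cN$.

\section{Stable quasimaps, a thickening and the plan}\label{plan}

\subsection*{Stable quasimaps}
Let $\fP$ be the smooth stack of pairs $(C,L)$, where $C$ is a connected nodal curve of genus $2$, $\deg L=d$, and $\omega_C\otimes L^\varepsilon$ is ample for all $\varepsilon>0$. On the universal curve $\pi:\cC\to\fP$ put
\[
\cA:=\cL^{\oplus n+1},\qquad \cB:=\textstyle\bigoplus_i\cL^{\ell_i}.
\]
A point of $Q(\PP^n)$ is such a pair with a section $u\in H^0(C,\cA)$ which vanishes only at finitely many smooth points. The substack $Q(X)$ is given by $f(u)=0$ in $H^0(C,\cB)$.

Sections of $\cA$ form a derived stack $\Sec(\cA)$, the total space of $R\pi_*\cA$ \cite{KMMP}. So $Q(X)$ is open in the truncation of the derived zero locus of $f:\Sec(\cA)\to\Sec(\cB)$. This gives its usual perfect obstruction theory over $\fP$ \cite{CKM14}, dual to $R\pi_*[df_u:\cA\to\cB]$. We use derived stacks only as a source of compatible obstruction theories \cite{STV15}.

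\subsection*{Three standard facts}
\begin{itemize}
\item[(F1)] A perfect obstruction theory for $Y\to T$ defines pullbacks $A_*(T')\to A_*(Y\times_TT')$, for $T'\to T$. They commute with projective pushforward, Chern classes and intersection with divisors. The image of $[T]$ is $[Y]^{\vir}=0_{\fE}^![\fC_{Y/T}]$, where $\fE$ is the obstruction bundle stack and $\fC_{Y/T}$ the intrinsic normal cone. The zero locus of a section of a bundle $V$ on $Y$, with a compatible obstruction theory, has virtual cycle $\eref(V)\cap[Y]^{\vir}$. See \cite[\S 4]{Ma12} and \cite{KKP03}.
\item[(F2)] (Porteous formula, \cite[Theorem 14.4]{Fu}.) Let $N,F$ be bundles of ranks $1$ and $r+1$ on a Cohen--Macaulay space. If a map $N\oplus\cO\to F$ drops rank in codimension $r$, then its degeneracy locus is Cohen--Macaulay of class $c_r(F-N)$.
\item[(F3)] (Segre classes, \cite[\S 3.1]{Fu}.) If $\cN$ has rank $2$, $p:\PP(\cN)\to T$ is the projection and $G\in K^0(T)$, then $p_*\big(c_t(G-\cO(-1))\cap p^*\gamma\big)=c_{t-1}(G-\cN)\cap\gamma$.
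\end{itemize}

\subsection*{The thickening}
In Section \ref{local} we construct a blowup $S\to\fP$ on which $V:=\pi_*\cB$ is a vector bundle whose fibres inject into $H^0(C,\cB)$. These fibres are proper subspaces where $h^0$ jumps. Put $M:=Q(\PP^n)\times_\fP S$ and $Q_S:=Q(X)\times_\fP S$, and define
\[
Q_S\ \subset\ Y:=\{u: f(u)\in V\}\ \subset\ M.
\]
Thus $Y$ is open in the truncation of $\Sec(\cA)\times_{\Sec(\cB)}V$, whose tangent complex over $S$ is
\begin{equation}\label{tangent}
\TT=\mathrm{Cone}\big(R\pi_*\cA\oplus V\longrightarrow R\pi_*\cB\big)[-1].
\end{equation}
At a point of $Q_S$ the map $df_u$ is onto away from the zeros of $u$, because $X$ is smooth. So it is onto on $H^1$, and $h^2(\TT)=0$. We freely replace $Y$ by an open neighbourhood of $Q_S$. Then \eqref{tangent} gives a perfect obstruction theory, and $Q_S$ is the zero locus of the section $f(u)$ of $V$. By (F1),
\begin{equation}\label{cut}
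[Q_S]^{\vir}=\eref(V)\cap[Y]^{\vir},
\end{equation}
and this cycle pushes forward to $[Q(X)]^{\vir}$.

\subsection*{Plan of the proof of Theorem \ref{thm2}}
Section \ref{local} shows that, whatever $X$ is, $Y$ has local equations $c_jx'_j=0$. Here $j$ takes at most two values, $c_j$ is a function on $S$ and $x'_j$ is a vector of coordinates. Section \ref{cones} computes $[Y]^{\vir}$ from these equations by (F2). Sections \ref{reduced} and \ref{lower} insert the answer in \eqref{cut} and push it down by (F3).

\section{Local defining equations of the thickening}\label{local}

\subsection{Ghosts}
Let $(C,L)\in\fP$. By stability, $L$ has nonnegative degree on each component, $C$ has no rational tails, and a smooth rational component with just two nodes has positive degree. In particular $C$ has no proper connected subcurve of genus $2$. So a connected subcurve of genus $1$ and degree $0$ is either
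\begin{itemize}
\item a \emph{tail}, which meets the rest of $C$ in one node, or
\item a \emph{bridge}, whose complement is a chain of rational curves attached at both ends.
\end{itemize}
With these nodes marked, it is a point of $\Mb_{1,1}$ or $\Mb_{1,2}$. A bridge contains a tail exactly when it lies on $\delta$. We call the maximal connected subcurves of genus $1$ and degree $0$ the \emph{ghosts} $E_1,\dots,E_s$. They are disjoint, $s\leq2$, and if $s=2$ both are tails. Let $C_0$ be the union of the remaining components, and $\bp\subset C_0$ the set of points where ghosts are attached. Then $C_0$ is connected and $g(C_0)+|\bp|=2$.

\begin{lemm}\label{vanish}
For $k\geq1$ we have $H^1(C_0,L^k(-2\bp))=0$.
\end{lemm}
\begin{proof}
Otherwise there is a nonzero map $L^k\to\omega_{C_0}(2\bp)$. On a connected component $\Gamma$ of its support it gives an injection $L^k|_\Gamma\to\omega_\Gamma(2(\bp\cap\Gamma))$. Hence
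\[
0\leq\deg L|_\Gamma\leq 2h-2,\qquad h:=g(\Gamma)+|\bp\cap\Gamma|\leq2.
\]
If $h=2$, then $\Gamma$ and the ghosts form a connected subcurve of genus $2$. So $\Gamma=C_0$ and $d\leq2$, which is excluded. If $h=1$, then $\Gamma$ has degree $0$, and it either has genus $1$ or meets a ghost. Both contradict the definition of the ghosts.
\end{proof}

\subsection{Key Lemma}\label{key}
Curves with a bridge form a smooth closed substack of $\fP$ of codimension $2$. Let $\tP\to\fP$ be its blowup, which is the one used in \cite{LLO}, and let $D_3$ be the exceptional divisor. Let $D_1\to\tP$ be the immersed divisor of curves with a chosen tail. The branches of $D_1\cup D_3$ cross normally, since they involve different nodes.

For $i=1,3$ let $Z_i\subset D_i$ be the locus where $L$ is trivial on the tail or bridge $E$. Restriction $\mathrm{Pic}(C)\to\mathrm{Pic}(E)$ is smooth, so $Z_i$ is a smooth divisor in $D_i$ with normal bundle $H^1(\cO_E)=\cH^\vee$. Let $Z_2\subset Z_1$ be the locus where there is a second tail on which $L$ is also trivial.

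A quasimap has no zeros on a ghost, so it trivialises $L$ there. We therefore work near a point of $\tP$ where $L$ is trivial on all ghosts, and shrink $\fP$ around such points when needed. Each ghost $E_j$ determines one branch of $D_1\cup D_3$, or two if it is a bridge containing a tail. Let $\zeta_j$ be the product of the equations of these branches. Let $\cI_j\subset\cO_\cC$ be the product of the ideals of the universal tail or bridge over them, and $\Theta_j\subset\cC$ the subscheme it defines. Then $\zeta_j\in\cI_j$, and the fibre of $\Theta_j$ at our point is $E_j$. Let $E_j^+\subset C$ be defined by the square of the ideal of $E_j$.

\begin{lemm}\label{keylemma}
Each $\cI_j$ is flat over $\tP$. Let $I_j:=\cI_j\otimes\cO_C$ be its fibre, and let $k\geq1$.
\begin{enumerate}
\item[(a)] We have $R^1\pi_*(\cI_1\cdots\cI_s\otimes\cL^k)=0$.
\item[(b)] A section of $L^k$ which vanishes on $E_j^+$ lifts to a section of $I_j\otimes L^k$.
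\end{enumerate}
\end{lemm}
\begin{proof}
First let $\cI$ be the ideal of a single universal tail or bridge, lying over $\{\zeta=0\}$, with fibre $E$. Then $\cO_\cC/\cI$ is flat over a Cartier divisor in $\tP$. So $\cI$ is flat over $\tP$, and its fibre $I$ is an extension of the ideal of $E$ by $\cO_E$. In particular $I$ is torsion free.

At an attaching node, $\cC$ has equation $\alpha\beta=v\zeta$ and $\cI=(\beta,\zeta)$, where $v$ is a function on $\tP$. For a tail, $v$ is a unit. For a bridge it is a unit at one node at least, by the definition of the blowup. The section $\zeta$ of $I|_E/\text{torsion}$ has a simple zero at the nodes where $v$ is a unit, and generates everywhere else. So $I|_E/\text{torsion}=\cO_E(\Sigma)$ for a nonempty set $\Sigma$ of attaching nodes.

If $E_j$ is a bridge containing a tail, we must also tensor with the invertible ideal of the tail. This adds the bidegree $(1,-1)$, which is that of $\omega_{E_j}$. For all other ghosts $\omega_{E_j}$ is trivial. So in every case $\cI_j$ is flat, $I_j$ is torsion free, and
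\begin{equation}\label{degree}
I_j|_{E_j}/\text{torsion}\ \text{ is a line bundle with the multidegree of }\omega_{E_j}(\Sigma),\quad\Sigma\neq\emptyset.
\end{equation}

(a) By base change and Serre duality, we must show that every map $\phi:\bigotimes_jI_j\otimes L^k\to\omega_C$ is zero. On $C_0$ it induces a map $L^k(-\bp)\to\omega_{C_0}(\bp)$, which is zero by Lemma \ref{vanish}. So $\phi$ takes values in $\bigoplus_j\omega_{E_j}\subset\omega_C$, and it is zero by \eqref{degree}.

(b) Let $\mathfrak e$ be the ideal of $E_j$ in $C$. The surjection $\mathfrak eI_j\to\mathfrak e^2$ is injective away from the attaching nodes. Since $I_j$ is torsion free, it is an isomorphism.
\end{proof}

\begin{coro}\label{R1}
For $k\geq 1$ we have, near our point,
\[
R^1\pi_*\cL^k\ =\ \bigoplus_jR^1\pi_*(\cL^k|_{\Theta_j})\ \cong\ \bigoplus_j\cO/(\zeta_j,a_j).
\]
Here $(\zeta_j,a_j)$ is the reduced ideal of the union of the branches of $Z_1$ and $Z_3$ determined by $E_j$, so it does not depend on $k$. The $a_j$ have independent differentials along $\mathrm{Pic}(C)$.
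\end{coro}
\begin{proof}
The equality is Lemma \ref{keylemma}(a). The $j$-th summand has fibre $H^1(E_j,L^k)\cong\CC$, so it is $\cO/\mathfrak a$ for an ideal $\mathfrak a$ containing $\zeta_j$. The cup product $H^1(\cO_{E_j})\otimes H^0(E_j,L^k)\to H^1(E_j,L^k)$ is an isomorphism. Hence $\mathfrak a$ restricts on $\mathrm{Pic}(C)$ to the ideal of the smooth divisor where $L|_{E_j}$ is trivial. Choose $a_j\in\mathfrak a$ restricting to an equation of this divisor. The $a_j$ are independent because $\mathrm{Pic}(C)\to\prod_j\mathrm{Pic}(E_j)$ is smooth.

The factors of $\zeta_j$ can be taken constant along $\mathrm{Pic}(C)$. So $(\zeta_j,a_j)$ is a reduced ideal, and it cuts out a smooth divisor on each branch of $\{\zeta_j=0\}$. This divisor contains the support of $\cO/\mathfrak a$ on that branch, which in turn contains the divisor $Z_i$. So all three coincide, and $\mathfrak a=(\zeta_j,a_j)$.
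\end{proof}

\subsection{Base change and diagonalisation}
Let $S\to\tP$ be the blowup along the union of the images of $Z_1$ and $Z_3$. Locally its centre has ideal $\prod_j(\zeta_j,a_j)$. The map $(\zeta_j,a_j)_j$ to $(\CC^2)^s$ is flat, so $S$ is the pullback of $(\mathrm{Bl}_0\CC^2)^s$. If $c_j$ generates $(\zeta_j,a_j)\cO_S$, it follows that $(c_j)_j:S\to\CC^s$ is flat.

Put $P_i:=Z_i\times_{\tP}S$. A point of $Z_1$ or $Z_3$ singles out a ghost $E_j$. Let $\cN$ be the restriction to $Z_i$ of the normal bundle of $\{\zeta_j=a_j=0\}$. In $K$-theory,
\begin{equation}\label{normal}
\cN=\cH^\vee+\cO(D_1+D_3),
\end{equation}
where on $Z_1$ the symbol $D_1$ means the branch of the chosen tail. Then $P_3=\PP(\cN)$, and $P_1$ is the pullback of $\PP(\cN)$ to $\mathrm{Bl}_{Z_2}Z_1$. On both, the normal bundle of $\{c_j=0\}$ restricts to $N:=\cO(-1)$. A point of $Z_2$ singles out two ghosts, and $P_2=\PP(\cN_1)\times_{Z_2}\PP(\cN_2)$ carries two such bundles $N_1,N_2$. All three $P_i$ are smooth.

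Take a minimal two-term free complex representing $R\pi_*\cL^k$ near a point of $S$, for $k\in\{1,\ell_1,\dots,\ell_m\}$. By Corollary \ref{R1} its cokernel is $\bigoplus_j\cO/(c_j)$. So its image is the free module $\bigoplus_jc_j\cO\subset\cO^s$, and the source splits:
\begin{equation}\label{diag}
R\pi_*\cL^k\ \cong\ \big[\,\cO^{kd-1}\oplus\cO^s\xrightarrow{\ (0,\ \mathrm{diag}(c_1,\dots,c_s))\ }\cO^s\,\big].
\end{equation}
The $j$-th row belongs to the ghost $E_j$. The sheaf $\pi_*\cL^k$ on $S$ is the summand $\cO^{kd-1}$. Thus $V$ has the properties claimed in Section \ref{plan}.

\subsection{Local model of $Y$}
Fix a point $q=(C,L,u)$ of $Q_S$. By \eqref{diag} with $k=1$, near $q$ we have
\[
M=\{c_1x_1=\dots=c_sx_s=0\}\ \subset\ A:=S\times(\CC^{d-1}\oplus\CC^s)^{n+1},
\]
where $x_j\in\CC^{n+1}$ collects the $j$-th coordinates of the factors $\CC^s$. In the same way $f(u)$ has coordinates $y_j\in\CC^m$. They satisfy $c_jy_j=0$ on $M$, and $Y=\{y=0\}\subset M$.

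The annihilator of $c_j$ in $\cO_M$ is the ideal $(x_j)$. Indeed this holds when $c$ and $x$ are independent variables, and $(c,x)$ is a flat map on $A$. So $y_j=h_jx_j$ for an $m\times(n+1)$ matrix $h_j$. We lift $h_j$ to $A$ and use this formula to define $y_j$ on $A$.

\begin{lemm}\label{indep}
For each $j$ choose one of the vectors $x_j,y_j$. The entries of the chosen vectors have independent differentials at $q$ along the fibre $H^0(C,\cA)$ of $A\to S$.
\end{lemm}
\begin{proof}
Let $w\in H^0(C,L^k)$. Its $j$-th coordinate in $\CC^s$ is its image in $\mathrm{Tor}_1^{\cO_S}(\cO/(c_j),\CC)\cong\CC$ under
\[
R\pi_*\cL^k\longrightarrow R^1\pi_*(\cL^k|_{\Theta_j})[-1]=\cO/(c_j)[-1].
\]
This morphism is zero on $R\pi_*(\cI_j\otimes\cL^k)$. So by Lemma \ref{keylemma}(b) the coordinate depends only on $w|_{E_j^+}$. By Lemma \ref{vanish}, the restriction $H^0(C,L^k)\to\bigoplus_jH^0(E_j^+,L^k)$ is onto. We may therefore treat each $j$ separately.

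For $x_j$ there is nothing to prove. For $y_j$ it suffices that $df_u:H^0(E_j^+,\cA)\to H^0(E_j^+,\cB)$ is onto. Some coordinate of $u$ trivialises $L$ on $E_j^+$, so $df_u$ is a matrix over the local ring $H^0(\cO_{E_j^+})$. Modulo the maximal ideal it is the Jacobian of $f$ at the point $u(E_j)\in X$, which has rank $m$.
\end{proof}

So $A':=\{y=0\}\subset A$ is smooth over $S$ near $q$. If $x_j(q)=0$, then $dy_j=h_j\,dx_j$ at $q$, so $h_j$ has rank $m$. Add $r+1$ rows $h'_j$ to make it invertible, and put $x'_j:=h'_jx_j$. If $x_j(q)\neq0$, put $x'_j:=(1,0,\dots,0)\in\CC^{r+1}$. In both cases $x_j$ and $x'_j$ generate the same ideal on $A'$. Hence
\begin{equation}\label{model}
Y=\{c_1x'_1=\dots=c_sx'_s=0\}\ \subset\ A'.
\end{equation}
By Lemma \ref{indep}, the entries of the nonconstant $x'_j$ are part of a coordinate system on $A'$ over $S$.

\section{Obstruction theories, cones and virtual cycles}\label{cones}

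\subsection{Components and their obstruction theories}
By \eqref{model}, $Y$ is locally the union, over $J\subset\{1,\dots,s\}$, of the loci
\[
Y_J=\{c_j=0\text{ for }j\in J,\quad x'_j=0\text{ for }j\notin J\}.
\]
Each $Y_J$ is smooth over $\{c_j=0,\ j\in J\}\subset S$. To describe them globally, put $Y_i:=Y\times_SP_i$. Let $Y^{\red}\subset Y$ be the closure of the locus where $H^1(C,L)=0$, and $Y_1^{\red}\subset Y_1$ the closure of $Y_1\smallsetminus Y_2$. Then $Y$ is covered by the four smooth stacks
\begin{equation}\label{four}
Y^{\red},\qquad Y_1^{\red},\qquad Y_2,\qquad Y_3,
\end{equation}
for which $|J|=0,1,2,1$. The third has degree $2$ over its image, and the others have degree $1$.

Let $\cE$ be the chosen tail or bridge over $Y_1$ or $Y_3$. The corresponding summand in Corollary \ref{R1} restricts to the line bundle $R^1\pi_*(\cL^k|_\cE)=\cH^\vee\otimes\ev^*\cO(k)$, where $\ev=u(\cE)$. Define
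\[
F:=\ker\big(df_u:R^1\pi_*(\cA|_\cE)\longrightarrow R^1\pi_*(\cB|_\cE)\big),\qquad\kappa:=c_r(F-N).
\]
Since $X$ is smooth, $F$ is a bundle of rank $r+1$. Over $Q(X)$ the Euler sequence gives, in $K$-theory,
\begin{equation}\label{euler}
F=\cH^\vee+\cH^\vee\otimes\ev^*T_X.
\end{equation}
On $Y_2$ we have two such bundles $F_1,F_2$ and two classes $\kappa_1,\kappa_2$.

Over $Z_i$ we can contract the chosen tails to smooth points, or the bridge to a node. Call the resulting nodal curve $C^\flat$. The bundle $L$ descends to $C^\flat$, and its powers have the same sections there, after any base change. So $Y_i$ is also the space $\{f(u)\in V\}$ for the family $C^\flat$. Using $C^\flat$ in \eqref{tangent} gives an obstruction theory for $Y_i$ over $P_i$, and we denote its virtual cycle by $[Y_i]^{\vir}$. By the Leray spectral sequence, passing from $C$ to $C^\flat$ just deletes from \eqref{diag} the rows of the chosen ghosts, which are zero on $P_i$.

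\subsection{Virtual cycles}

\begin{prop}\label{split}
We have
\begin{gather*}
[Y]^{\vir}=[Y^{\red}]+\kappa\cap[Y_1^{\red}]+\tfrac12\kappa_1\kappa_2\cap[Y_2]+\kappa\cap[Y_3],\\
[Y_1]^{\vir}=[Y_1^{\red}]+\kappa_2\cap[Y_2],\qquad[Y_2]^{\vir}=[Y_2],\qquad[Y_3]^{\vir}=[Y_3].
\end{gather*}
\end{prop}
\begin{proof}
We will use that $\{\xi\wedge x=0\}\subset\CC^{r+1}\times\CC^{r+1}$ is an integral scheme of codimension $r$.

\smallskip\noindent
\emph{Step 1: every component of $\fC:=\fC_{Y/S}$ dominates a component of $Y$.} In the model \eqref{model}, the normal cone $C_{Y/A'}\subset Y\times(\CC^{r+1})^s$ satisfies $\xi_j\wedge x'_j=0$, where the $\xi_j$ are the fibre coordinates. So it lies in the union of the loci
\[
\{\xi_j\wedge x'_j=0\text{ for }j\in J\}\ \subset\ Y_J\times(\CC^{r+1})^s.
\]
Each component of such a locus has dimension $\dim A'$ and dominates a component of $Y_J$. The cone also has pure dimension $\dim A'$, which proves the claim.

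\smallskip\noindent
\emph{Step 2: the cone at a general point.} Let $Y'$ be one of the stacks \eqref{four}, with its set $J$ of ghosts, and put $F_J:=\bigoplus_{j\in J}F_j$. The map $df_u$ respects the decomposition in Corollary \ref{R1}. So the long exact sequence of \eqref{tangent} gives a surjection $h^1(\TT|_{Y'})\to F_J$. It induces a smooth surjection of bundle stacks
\[
\rho:\fE|_{Y'}\longrightarrow F_J,\qquad\fE=h^1/h^0(\TT).
\]
Let $U\subset Y'$ be the dense open set which meets no other branch of $Y$. On $U$ we have $x_j\neq0$ for $j\in J$, and $c_j\neq0$ for $j\notin J$. There $H^0(C,\cA)\oplus V\to H^0(C,\cB)$ is onto, since by Lemma \ref{indep} the $y_j$ $(j\in J)$ and $x_j$ $(j\notin J)$ have independent differentials. Hence $h^1(\TT|_U)=F_J$.

Along $U$, both $Y$ and $M$ are smooth over $\{c_j=0,\ j\in J\}$. So $\fC|_U$ is the preimage under $\rho$ of the normal bundle $\bigoplus_{j\in J}N_j$, embedded in $F_J$ by the obstruction theory. By compatibility with $Y\subset M$, we may compute this embedding inside the obstruction space $H^1(C,\cA)\supset F_J$ of $M$. There it is the derivative of the equations $c_jx_j$ with respect to the $c_j$. It is therefore the \emph{direct sum} of the maps
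\[
x_j:N_j\longrightarrow F_j,\qquad j\in J.
\]
These maps are locally given by regular functions, so they extend from $U$ to the smooth stack $Y'$. The zero scheme of $x_j$ is $\{x'_j=0\}$. So they vanish transversally, separately and jointly.

\smallskip\noindent
\emph{Step 3: the Porteous formula.} Let $\xi_j$ be the tautological section of $F_j$, and put
\[
W:=\{\xi_j\wedge x_j=0\text{ for }j\in J\}\ \subset\ F_J.
\]
By transversality, $W$ is reduced of codimension $r|J|$, and it is the closure of $W|_U=\bigoplus_{j\in J}N_j|_U$. By Steps 1 and 2, $[\fC]$ is the sum of the four cycles $\rho^*[W]$, with weight $\frac12$ for $Y_2$. Now $W$ is the locus where each map $(x_j,\xi_j):N_j\oplus\cO\to F_j$ drops rank. Applying (F2) once for each $j\in J$ gives
\[
0^!_{\fE}\,\rho^*[W]=0^!_{F_J}[W]=\prod_{j\in J}c_r(F_j-N_j)\cap[Y'].
\]
This proves the formula for $[Y]^{\vir}$.

\smallskip
For $Y_i\to P_i$, the complex \eqref{diag} and the model \eqref{model} are the same, with the indices of the chosen ghosts deleted. So Steps 1--3 apply again. One index remains on $Y_1$ near $Y_2$, and none remains anywhere else. This gives the other three formulae.
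\end{proof}

Eliminating $[Y_1^{\red}]$, we obtain
\begin{equation}\label{master}
[Y]^{\vir}=[Y^{\red}]+\kappa\cap\big([Y_1]^{\vir}+[Y_3]^{\vir}\big)-\tfrac12\kappa_1\kappa_2\cap[Y_2]^{\vir}.
\end{equation}
It remains to cap this with $\eref(V)$ and push forward to $Q(X)$.

\section{The reduced cycle}\label{reduced}
Let $\tQ^{\red}\subset Q(\PP^n)\times_\fP\tP$ be the proper transform of $Q^{\red}(\PP^n)$.

\begin{prop}\label{redprop}
The stack $\tQ^{\red}$ is smooth, $\pi_*\cB$ is a vector bundle on it, and $\eref(V)\cap[Y^{\red}]$ pushes forward to $\eref(V)\cap[Q^{\red}(\PP^n)]$.
\end{prop}
\begin{proof}
The proper transform of $Q^{\red}(\PP^n)$ in $M$ is $M^{\red}=\{x=0\}$. It is open in the vector bundle $\pi_*\cA$ over $S$, so by flat base change $\pi_*\cB=V$ on it. It contains $Y^{\red}$ as an open neighbourhood of the zero locus of $f(u)$. So it suffices to show that $M^{\red}\to\tQ^{\red}$ is an isomorphism of smooth stacks.

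On $\tP$, the module $R^1\pi_*\cO_{\Theta_j}$ is cyclic, is killed by $\zeta_j$, and is supported on the whole reduced divisor $\{\zeta_j=0\}$. So it is $\cO/(\zeta_j)$. Locally on $\tQ^{\red}$, a coordinate of $u$ trivialises $\cL|_{\Theta_j}$. By Corollary \ref{R1} we get $(\zeta_j,a_j)=(\zeta_j)$ there, and this ideal is invertible. Hence the blowup $S\to\tP$ does not change $\tQ^{\red}$. Moreover $M^{\red}$ lies over the chart of $S$ where $\zeta_j$ divides $a_j$ for all $j$, and this chart is smooth.
\end{proof}

\section{Lower genus contributions}\label{lower}

\subsection{Proof of Theorem \ref{thm2}}
The stack $Q(X)\times_\fP Z_i$ parametrises quasimaps from the curves $C^\flat$ to $X$. Let $\gamma_i$ be its virtual cycle, for the obstruction theory over $Z_i$ given by $C^\flat$. By (F1), $\eref(V)\cap[Y_i]^{\vir}$ is the virtual cycle of its base change to $P_i$.

We first push forward along $P_i\to Z_i$. By (F3), \eqref{normal} and \eqref{euler}, each class $\kappa$ becomes
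\[
c_{r-1}(F-\cN)=c_{r-1}\big(G-\cO(D_1+D_3)\big),\qquad G:=\cH^\vee\otimes\ev^*T_X.
\]
Write $\varphi_G(z):=[c(G)/(1+z)]_{r-1}$. The branch of $D_1$ of a chosen tail has normal bundle $\LL^\vee\boxtimes\LL^\vee$, so $\varphi_G(D_1)=[K]_{r-1}$ on $Z_1$. Also $Z_2$ does not meet $D_3$. So \eqref{cut}, \eqref{master} and Proposition \ref{redprop} give
\begin{equation}\label{almost}
[Q(X)]^{\vir}=\eref(V)\cap[Q^{\red}(\PP^n)]+\varphi_G(D_1+D_3)\cap(\gamma_1+\gamma_3)-\tfrac12[K_1]_{r-1}[K_2]_{r-1}\cap\gamma_2.
\end{equation}

Next we separate $\gamma_1$ from $\gamma_3$. Since $G$ has rank $r$, we have $z\varphi_G(z)=c_r(G)-c_r(G(-z))$. This yields the polynomial identity
\[
(z+w)\,\varphi_G(z+w)=z\,\varphi_G(z)+w\,\varphi_{G(-z)}(w).
\]
So there is a polynomial $\theta$ in $z$, $w$ and the Chern classes of $G$ such that
\[
\varphi_G(z+w)=\varphi_G(z)+w\theta=\varphi_{G(-z)}(w)-z\theta.
\]
The intersections $Z_1\cap D_3$ and $Z_3\cap D_1$ are transverse and equal. On this locus, both obstruction theories are dual to the complex of bundles with fibres $H^0(C,\cA)\to H^0(C,\cB)$. Hence $D_3\cdot\gamma_1=D_1\cdot\gamma_3$ by (F1). Taking $z=D_1$ and $w=D_3$, the terms with $\theta$ cancel:
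\begin{equation}\label{separate}
\varphi_G(D_1+D_3)\cap(\gamma_1+\gamma_3)=[K]_{r-1}\cap\gamma_1+\varphi_{G(-D_1)}(D_3)\cap\gamma_3.
\end{equation}

Finally we push forward along $\tP\to\fP$. The stack $Z_1$ is a blowup of the stack of triples $(E,C^\flat,L)$, with $E\in\Mb_{1,1}$ and $C^\flat$ pointed of genus $1$. So $\gamma_1$ pushes forward to $[\Mb_{1,1}]\times[Q_{1,1,d}(X)]^{\vir}$. Likewise $\gamma_2=[\Mb_{1,1}]\times[Q_{0,2,d}(X)]^{\vir}\times[\Mb_{1,1}]$. This gives the second and third terms of Theorem \ref{thm2}.

For the last term, order the two nodes of the bridge, at the cost of a factor $\frac12$. Then $\gamma_3$ is the pullback of $[\Mb_{1,2}]\times[Q'_{0,2,d}(X)]^{\vir}$ to
\[
\PP\big((\LL^\vee\boxtimes\LL_1^\vee)\oplus(\LL^\vee\boxtimes\LL_2^\vee)\big).
\]
Here the virtual cycle defined by $C^\flat$ does equal $\Delta_X^![Q_{0,2,d}(X)]^{\vir}$. Indeed $H^1(C_0,L^k(-\bp))=0$, so both are the localised Euler class of the bundle $\pi_*\cB(-\bp)$ on the smooth stack $\{\ev_1=\ev_2\in X\}\subset Q_{0,2,d}(\PP^n)$. On the projective bundle we have $\cO(D_3)=\cO(-1)$ and $\cO(D_1)=\cO(\delta)$, so $G(-D_1)=\LL^\vee\boxtimes\ev_1^*T_X$. By (F3), the last term of \eqref{separate} pushes forward to
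\[
\tfrac12[K']_{r-2}\cap\big([\Mb_{1,2}]\times[Q'_{0,2,d}(X)]^{\vir}\big).
\]
With \eqref{almost}, this proves Theorem \ref{thm2}.\qed

\subsection{Calabi--Yau $3$-folds}
Let $r=3$ and $c_1(T_X)=0$. The virtual cycles of $Q_{1,1,d}(X)$, $Q_{0,2,d}(X)$ and $Q'_{0,2,d}(X)$ have dimensions $1$, $2$ and $-1$, so the last one is zero. On $\Mb_{1,1}$ the class $\lambda=c_1(\cH)=c_1(\LL)$ has degree $\frac1{24}$, and $\lambda^2=0$. Thus
\[
[K]_2=\left[\frac{1-3\lambda+\ev^*c_2(T_X)}{1-\lambda-\psi}\right]_2=\ev^*c_2(T_X)+\psi^2-\lambda\psi.
\]
For dimension reasons only $-\lambda\psi$ contributes to the second term of Theorem \ref{thm2}, and only $\lambda_1\lambda_2\psi_1\psi_2$ to the third. This proves Theorem \ref{thm1}.\qed

\subsection{Comparison with the formulae of \cite{LLO}}\label{compare}
Nothing in this subsection is needed for the proofs above. Put $B_i=1/c(1\boxtimes\LL_i^\vee)$ and $A^t=c(\LL^\vee\boxtimes\ev_1^*T_X)/c(\LL^\vee\boxtimes1)^t$. Expanding the denominator of $K'$ gives
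\[
[K']_{r-2}=\sum_{a=1}^{r-1}[A^{a+1}]_{r-1-a}[B_1B_2]_{a-1}.
\]
In this form, Theorem \ref{thm2} differs from \cite[Theorem 2]{LLO} in three places.

\smallskip\noindent
(1) \emph{The sum in \cite{LLO} has an extra sign $(-1)^a$.} The following counterexample does not use Theorem \ref{thm2}. Let $X$ be a plane in $\PP^3$. Projecting linearly onto $X$ shows that the reduced term is supported on $Q^{\red}(\PP^2)$. Both $Q^{\red}(\PP^2)$ and the image of $\iota_3$ have the virtual dimension $3d+1$, and a general point of the former has smooth domain. So the complement $U\subset Q(\PP^2)$ of $Q^{\red}(\PP^2)$ and of the image of $\iota_1$ is a nonempty open substack of the virtual dimension, covered twice by $\iota_3$. The virtual cycle restricts to the fundamental cycle of $U$, which is positive. The right side of \cite[Theorem 2]{LLO} restricts to $-\frac12\iota_{3*}[\Mb_{1,2}\times Q'_{0,2,d}(\PP^2)]$, which is negative.

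\smallskip\noindent
(2) \emph{The third coefficient in \cite{LLO} is $\frac12[K_1K_2]_{2r-2}-[K_1]_{r-1}[K_2]_{r-1}$.} We have $[K_1]_{r-1}[K_2]_{r-1}$ in place of $[K_1K_2]_{2r-2}$, because the cone over $Y_2$ is a product of two degeneracy loci. Each extra term is divisible by one of the classes $[K_i]_r=c_r(\LL_i\otimes\ev_i^*T_X)$. For $X=\PP^2$ the extra terms add up to $\frac12([K_1]_2+[K_2]_2)$. This is half the class of the loci where the derivative of the genus $0$ quasimap vanishes at a marked point.

\smallskip\noindent
(3) \emph{The numerator of $A^t$ in \cite{LLO} has $\cH$ where we have $\LL=\cH(\delta)$.} The twist comes from bridges which contain a tail. At such curves $\zeta_j$ is a product of two coordinates, a case missing from \cite[\S 2.3]{LLO}. For $X=\PP^3$ it changes the last term by $\frac32[\delta]\times[Q'_{0,2,d}(\PP^3)]$.

\smallskip
For a Calabi--Yau $3$-fold all three differences vanish for dimension reasons. So \cite[Theorem 2]{LLO} holds in that case, and it implies our Theorem \ref{thm1}. The right side of \cite[Theorem 1]{LLO}, however, exceeds ours by $24^{-2}$ times
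\[
\Big(\psi_1\psi_2-\tfrac32\,\ev_1^*c_2(T_X)-\tfrac32\,\ev_2^*c_2(T_X)\Big)\cap[Q_{0,2,d}(X)]^{\vir}.
\]
Let $e_d$ be the degree of this cycle for the quintic. By wall-crossing \cite{CK20}, the generating series of genus $0$ two-point quasimap invariants is the Gromov--Witten series with additional insertions of $\tau H$. Here $H$ is the hyperplane class and $\tau=770q+717825q^2+\frac{3225308000}{3}q^3+\cdots$ is the mirror map. The string, dilaton and divisor equations then give
\[
\sum_{d\geq1}e_dq^d=\tfrac53\tau^3-150\tau+\sum_{d\geq1}\mathrm{GW}_d\,q^d\exp(d\tau)\,(2-2d\tau+d^2\tau^2),
\]
where $\mathrm{GW}_d$ is the genus $0$ invariant without insertions. With the known value $\mathrm{GW}_3=8564575000/27$ we find
\[
e_3=2\,\mathrm{GW}_3+\tfrac53\cdot770^3-50\cdot3225308000<0.
\]
So \cite[Theorem 1]{LLO} fails for the quintic in degree $3$.

\begin{thebibliography}{CMMP}
\bibitem[CL12]{CL12} H.-L. Chang and J. Li, \emph{Gromov--Witten invariants of stable maps with fields}, Int. Math. Res. Not. (2012).
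\bibitem[CL15]{CL15} H.-L. Chang and J. Li, \emph{An algebraic proof of the hyperplane property of the genus one GW-invariants of quintics}, J. Differential Geom. 100 (2015).
\bibitem[CK20]{CK20} I. Ciocan-Fontanine and B. Kim, \emph{Quasimap wall-crossings and mirror symmetry}, Publ. Math. IH\'ES 131 (2020).
\bibitem[CKM14]{CKM14} I. Ciocan-Fontanine, B. Kim and D. Maulik, \emph{Stable quasimaps to GIT quotients}, J. Geom. Phys. 75 (2014).
\bibitem[CM]{CM} T. Coates and C. Manolache, \emph{A splitting of the virtual class for genus one stable maps}, arXiv:1809.04162.
\bibitem[CMMP]{CMMP} A. Cobos Rabano, E. Mann, C. Manolache and R. Picciotto, \emph{Higher genus reduced Gromov--Witten invariants via desingularizations of sheaves}, arXiv:2310.06727.
\bibitem[FO99]{FO99} K. Fukaya and K. Ono, \emph{Arnold conjecture and Gromov--Witten invariant}, Topology 38 (1999).
\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
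\bibitem[HL11]{HL11} Y. Hu and J. Li, \emph{Derived resolution property for stacks, Euler classes and applications}, Math. Res. Lett. 18 (2011).
\bibitem[HLN]{HLN} Y. Hu, J. Li and J. Niu, \emph{Genus two stable maps, local equations and modular resolutions}, arXiv:1201.2427.
\bibitem[KMMP]{KMMP} D. Kern, E. Mann, C. Manolache and R. Picciotto, \emph{Derived moduli of sections and push-forwards}, arXiv:2210.11386.
\bibitem[KL13]{KL13} Y.-H. Kiem and J. Li, \emph{Localizing virtual cycles by cosections}, J. Amer. Math. Soc. 26 (2013).
\bibitem[KKP03]{KKP03} B. Kim, A. Kresch and T. Pantev, \emph{Functoriality in intersection theory and a conjecture of Cox, Katz, and Lee}, J. Pure Appl. Algebra 179 (2003).
\bibitem[LL]{LL} S. Lee and M.-L. Li, \emph{Splitting of the virtual class for genus one stable quasimaps}, arXiv:1906.01212.
\bibitem[LLO]{LLO} S. Lee, M.-L. Li and J. Oh, \emph{Quantum Lefschetz property for genus two stable quasimap invariants}, arXiv:2204.08757.
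\bibitem[LO]{LO} S. Lee and J. Oh, \emph{Algebraic reduced genus one Gromov--Witten invariants for complete intersections in projective spaces}, arXiv:1809.10995; \emph{Part 2}, arXiv:2004.07436.
\bibitem[LZ09]{LZ09} J. Li and A. Zinger, \emph{On the genus-one Gromov--Witten invariants of complete intersections}, J. Differential Geom. 82 (2009).
\bibitem[Ma12]{Ma12} C. Manolache, \emph{Virtual pull-backs}, J. Algebraic Geom. 21 (2012).
\bibitem[OT]{OT} J. Oh and R. P. Thomas, \emph{Quantum Lefschetz without curves}, arXiv:2403.01011.
\bibitem[RSW19]{RSW19} D. Ranganathan, K. Santos-Parker and J. Wise, \emph{Moduli of stable maps in genus one and logarithmic geometry, I}, Geom. Topol. 23 (2019).
\bibitem[STV15]{STV15} T. Sch\"urg, B. To\"en and G. Vezzosi, \emph{Derived algebraic geometry, determinants of perfect complexes, and applications to obstruction theories for maps and complexes}, J. Reine Angew. Math. 702 (2015).
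\bibitem[Sm11]{Sm11} D. I. Smyth, \emph{Modular compactifications of the space of pointed elliptic curves I}, Compos. Math. 147 (2011).
\bibitem[VZ08]{VZ08} R. Vakil and A. Zinger, \emph{A desingularization of the main component of the moduli space of genus-one stable maps into $\PP^n$}, Geom. Topol. 12 (2008).
\bibitem[Zi08]{Zi08} A. Zinger, \emph{Standard versus reduced genus-one Gromov--Witten invariants}, Geom. Topol. 12 (2008).
\end{thebibliography}

\end{document}
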